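\documentclass[a4paper,leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\A}{\mathcal A}
\newcommand{\Haus}{\mathcal H^1}
\newcommand{\de}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
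\newcommand{\im}{\operatorname{Im}}
\newcommand{\tG}{\widetilde\Gamma}

\begin{document}
\title[Crack growth in anisotropic planar elasticity]{Crack growth by vanishing viscosity in anisotropic planar elasticity: optimal regularity and path selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vanishing viscosity scheme for brittle cracks in planar linearized elasticity converges to an evolution obeying Griffith's criterion, for arbitrary anisotropic and heterogeneous materials. The tangent to the crack is only required to be square-Dini continuous, and the elasticity tensor Dini continuous. Both conditions are optimal. For cracks of bounded curvature we also identify the law by which the scheme selects the path.
\end{abstract}
\maketitle

{\small
\noindent{\bf Keywords:} brittle fracture; vanishing viscosity; Griffith's criterion; energy release rate; stress intensity factor; square-Dini condition; principle of local symmetry.

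\noindent{\bf 2020 MSC:} 74R10, 35Q74, 74G70, 74E10, 49J45.
}

\section*{Introduction}

According to Griffith \cite{Gr}, a crack in a brittle body can advance only when the \emph{energy release rate}, that is, the elastic energy set free per unit of new length, reaches the toughness of the material. Under slowly varying loads one neglects inertia and looks for \emph{quasistatic} evolutions that obey this criterion. When the path is not known beforehand, a model has to decide both when and where the crack grows.

Global minimization of the energy \cite{FM} yields evolutions in very large classes of cracks \cite{DT,Ch}, but it lets the crack jump across energy barriers. The vanishing viscosity method avoids this. In exchange, it needs an energy release rate that depends continuously on the crack. Griffith evolutions along a prescribed path were obtained in \cite{KMZ,NO}. In antiplane elasticity, unknown paths of bounded curvature were treated in \cite{LT1,LT2}, and paths with kinks and branches in \cite{CL}. The visco-energetic solutions of \cite{DRST} need no regularity of the crack, but they are a different notion of evolution.

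The closest earlier result, and our starting point, is due to Almi, Lazzaroni, and Lucardesi \cite{ALL}. They proved the existence of vanishing viscosity evolutions in planar elasticity, for an \emph{isotropic} material with \emph{Lipschitz} coefficients and for cracks with \emph{uniformly bounded curvature}. Their energy release rate is constructed by approximation from the smooth case \cite{AL}, without stress intensity factors. Since this rate does not depend on how the crack is prolonged, the conditions they obtain contain no law for the path.

In this paper we determine the exact range of validity of that theorem, in terms of moduli of continuity, and we supply a law for the path. Let $\omega$ be the modulus of continuity of the tangent to the admissible cracks and $\beta$ that of the elasticity tensor, which may have any anisotropy. Our assumption is
\[
\int_0^1\frac{\omega(r)^2}{r}\de r<\infty,\qquad \int_0^1\frac{\beta(r)}{r}\de r<\infty .
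\]
It covers $C^{1,\alpha}$ cracks for every $\alpha>0$, and also $\omega(r)=|\log r|^{-p}$ for $p>1/2$. Under this assumption, stress intensity factors exist, depend continuously on the crack, and give the energy release rate along every $C^1$ prolongation (Theorem~\ref{t.err}). The incremental scheme converges to an evolution satisfying Griffith's criterion, the energy balance, and a viscous rule for the relative speeds of the tips during jumps (Theorem~\ref{t.main}). If either integral diverges, there are examples in which no evolution satisfying Griffith's criterion exists (Theorem~\ref{t.sharp}). Finally, for cracks of bounded curvature, the limit crack turns as sharply as it is allowed to, unless the transversal component of the $J$-integral vanishes (Theorem~\ref{t.path}). For isotropic bodies this gives $K_IK_{II}=0$ wherever the curvature constraint is inactive. When $K_I\ne0$ this is the principle of local symmetry of \cite{GS}, which here results from minimization. It is instead imposed, in a regularized form, in \cite{Ne}.

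Energy release rates for irregular cracks have been studied in homogeneous isotropic bodies. The paper \cite{CFM} allows general increments of a straight crack, and \cite{BCL} treats connected cracks, up to subsequences. Recently Labourie, Lemenant, and Nahon \cite{LLN} found a monotonicity formula for such bodies and derived results on blow-ups and on stress intensity factors under perturbations. In that special case their work overlaps with the existence part of Theorem~\ref{t.err}. What an evolution problem requires is \emph{continuity} with respect to the crack, and we show that for this the square-Dini condition cannot be relaxed, even in the homogeneous isotropic case.

The proofs rest on classical tools: Stroh's representation of anisotropic fields \cite{St}, Bueckner's weight functions \cite{Bu}, and the reparametrization of time of \cite{EM,MRS}. We use weight functions to define approximate stress intensity factors at each scale. The singular fields change sign after one turn around the tip, so the contributions of the two lips cancel to first order, and the roughness of the crack enters only quadratically. A square-Dini condition appears in a similar role in the work of Maz'ya and McOwen on the differentiability of solutions to scalar elliptic equations \cite{MM}.

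We do not treat kinking or branching of the growing part of the crack, and the law for the path is proven only for bounded curvature. The convergence of the scheme to a Griffith evolution when no constraint at all is put on the path remains open.

\subsection*{Notation}
We write $B_r(x)$ for open discs, $B_r=B_r(0)$, and $\Sigma=(-\infty,0]\times\{0\}$. The symmetric gradient is $\mathrm Ev$, and $\nabla^\perp=(-\partial_2,\partial_1)$ acts on each component of a vector field, producing the rows of a matrix. Gradients of functions on a cracked domain are regarded as functions defined almost everywhere, and $\|\cdot\|_{U}$ is the norm of $L^2(U)$. Traces from above and below a crack are denoted by $v^\pm$. A \emph{modulus} is a continuous, concave, nondecreasing function on $[0,\infty)$ that vanishes at $0$. Constants $C,c>0$ may change from line to line.

\section{Description of the model and main results}\label{s.model}

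The reference configuration is a bounded connected open set $\Om\subset\R^2$ with Lipschitz boundary. The displacement is prescribed on a nonempty relatively open set $\partial_D\Om\subseteq\partial\Om$.

\subsection{Admissible cracks}
We fix a compact Lebesgue-null set $\Ga_*\subset\overline\Om$, with $\Haus(\Ga_*\cap\partial\Om)=0$, such that $\Om\setminus\Ga_*$ is connected and is a finite union of Lipschitz domains. We also fix a modulus $\omega$, a radius $\rho>0$ with $\omega(4\rho)\le1/10$, and $M$ arcs $\ga_*^m\colon[-2\rho,0]\to\Ga_*$ from which growth can start.

\begin{definition}\label{d.crack}
A \emph{crack} is a set $\Ga=\Ga_*\cup\bigcup_{m=1}^M\ga^m([0,l^m])$. Here $l^m\ge0$, and $\ga^m\colon[-2\rho,l^m]\to\Om$ are injective, pairwise disjoint $C^1$ curves that extend $\ga_*^m$ and do not meet $\Ga_*$ at positive parameters. We require that $\dot\ga^m=(\cos\theta^m,\sin\theta^m)$ and that
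\begin{itemize}
\item[(a)] $|\theta^m(s)-\theta^m(s')|\le\omega(|s-s'|)$ for all $s,s'$;
\item[(b)] for $s\in[0,l^m]$, the disc $B_\rho(\ga^m(s))$ lies in $\Om$ and meets $\Ga$ only at points $\ga^m(s')$ with $|s'-s|<2\rho$.
\end{itemize}
The \emph{tips} are $P^m=\ga^m(l^m)$. For $0\le\hat l^m\le l^m$, the \emph{truncation} $\Ga[\hat l]\subseteq\Ga$ is obtained by stopping each arc at $\hat l^m$. Cracks converge if their lengths converge and their arcs, affinely reparametrized on a common interval, converge in $C^1$. An \emph{admissible class} $\RR$ is a nonempty closed set of cracks that contains the truncations of its elements.
\end{definition}

By (b) the lengths are bounded, so every admissible class is compact by the Ascoli--Arzel\`a theorem. The set of all cracks is admissible. So is the class $\RR_\eta$ of \cite{ALL}, with $\Ga_*$ the initial crack, $\omega(r)=r/\eta$, and $\rho$ small: the two-ball and separation conditions imposed there give (a) and (b).

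A tip stopped by the geometric constraints cannot be expected to be stable, as is already pointed out in \cite{ALL}. We make this precise as follows.

\begin{definition}
The $m$-th tip is \emph{free} at $\Ga\in\RR$ if every crack of $\RR$ close enough to $\Ga$ has a strict prolongation in $\RR$ at its $m$-th tip. It is \emph{unobstructed} if there is $\delta>0$ such that, for every crack of $\RR$ close enough to $\Ga$, all prolongations at the $m$-th tip that have length at most $\delta$ and satisfy (a) belong to $\RR$.
\end{definition}

Both conditions are open, and the second implies the first. In the class of all cracks, a tip is unobstructed if its distance from $\partial\Om$, and from the crack deprived of the last $2\rho$ of its own arc, exceeds $\rho$.

\subsection{The energy and the incremental scheme}
The data are a boundary displacement, a volume force, and a surface force:
\[
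d=(w,f,g)\in\DD:=H^1(\Om\setminus\Ga_*;\R^2)\times L^2(\Om;\R^2)\times L^2(\partial\Om;\R^2).
\]
Our hypotheses are the following.
\begin{itemize}
\item[(H1)] $t\mapsto d(t)$ belongs to $AC([0,T];\DD)$.
\item[(H2)] $\C(x)$ is a symmetric linear map on symmetric matrices, positive definite uniformly in $x\in\overline\Om$, and $|\C(x)-\C(y)|\le\beta(|x-y|)$ for a modulus $\beta$. We extend $\C(x)$ by zero to skew-symmetric matrices.
\item[(H3)] The toughness $\kappa\colon\overline\Om\to(0,\infty)$ is continuous.
\item[(H4)] $\int_0^1\omega(r)^2r^{-1}\de r<\infty$ and $\int_0^1\beta(r)r^{-1}\de r<\infty$.
\end{itemize}
Let $V_\Ga$ be the space of $v\in H^1(\Om\setminus\Ga;\R^2)$ vanishing on $\partial_D\Om$. We set
\[
\En(d;\Ga):=\min_{v\in w+V_\Ga}\Big\{\frac12\int_\Om\C\nabla v:\nabla v\de x-\int_\Om f\cdot v\de x-\int_{\partial\Om}g\cdot v\de\Haus\Big\}
\]
and denote the minimizer by $u=u(d;\Ga)$. The total energy is
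\[
\F(t;\Ga):=\En(d(t);\Ga)+\int_{\Ga\setminus\Ga_*}\kappa\de\Haus .
\]

We use the scheme of \cite{LT2,ALL}. Take $\eps_n>0$, partitions $(t_{n,i})_i$ of $[0,T]$ with mesh $\tau_n$, and initial cracks $\Ga_{n,0}\in\RR$. For $i\ge1$ let $\Ga_{n,i}$, with lengths $l_{n,i}$, be any solution of
\begin{equation}\label{e.scheme}
\min\Big\{\F(t_{n,i};\Ga)+\frac{\eps_n}2\sum_{m=1}^M\frac{(l^m-l^m_{n,i-1})^2}{t_{n,i}-t_{n,i-1}}:\ \Ga\in\RR,\ \Ga\supseteq\Ga_{n,i-1}\Big\}.
\end{equation}
Solutions exist by compactness and Lemma~\ref{l.cont} below. Let $l_n(t)$ be the piecewise affine interpolation of the lengths, and $\Ga_n(t)$ the corresponding truncation of the last crack. Put
\[
\sigma_n(t):=t+\sum_m\big(l_n^m(t)-l_n^m(0)\big),\qquad \tilde t_n:=\sigma_n^{-1},\qquad \tG_n:=\Ga_n\circ\tilde t_n .
\]
The last two functions are extended as constants beyond $\sigma_n(T)$.

\subsection{Main results}
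At a tip we use coordinates with origin at the tip and first axis along the tangent, and we call $\C_0$ the value of $\C$ there. In Section~\ref{s.straight} we associate with $\C_0$ a symmetric positive definite matrix $H$ and $\frac12$-homogeneous fields $\phi_K$, linear in $K\in\R^2$. The field $\phi_K$ is in equilibrium in $\R^2\setminus\Sigma$ and has traction $K/\sqrt{2\pi x_1}$ ahead of the tip. Near a curved crack we use its analytic continuation, cut along the crack.

\begin{theorem}[Energy release rate]\label{t.err}
Assume \textnormal{(H2)} and \textnormal{(H4)}. There are continuous maps $K^m\colon\DD\times\RR\to\R^2$ and a function $\varpi$ with $\varpi(0+)=0$ such that, for all $d$, $\Ga$, $m$, and $r\le\rho$,
\begin{equation}\label{e.asym}
\|\nabla u(d;\Ga)-\nabla\phi_{K^m(d;\Ga)}\|_{B_r(P^m)}\le\varpi(r)\,r^{1/2}\|d\|_\DD .
\end{equation}
If $\Ga_\delta$ is obtained by prolonging $\ga^m$ by a length $\delta$ along any given $C^1$ continuation, then
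\begin{equation}\label{e.irwin}
\lim_{\delta\searrow0}\frac{\En(d;\Ga)-\En(d;\Ga_\delta)}{\delta}=\frac12K^m\cdot HK^m=:\G^m(d;\Ga).
\end{equation}
In particular, $\G^m$ is continuous and does not depend on the continuation.
\end{theorem}

Consider a curve $\sigma\mapsto(\tilde t(\sigma),\tG(\sigma))$, $\sigma\in[0,S]$, with lengths $\tilde l^m(\sigma)$. We write $\G^m(\sigma)$ and $\kappa^m(\sigma)$ for the energy release rate and the toughness at the $m$-th tip. We say that this tip is \emph{mobile} at $\sigma$ if it is free at $\tG(\sigma)$ or if $\tilde l^m(\sigma)<\tilde l^m(S)$.

\begin{theorem}[Griffith's criterion]\label{t.main}
Assume \textnormal{(H1)--(H4)}. Let $\eps_n\to0$, $\tau_n/\eps_n\to0$, and $\Ga_{n,0}\to\Ga_0$. Along a subsequence, $\sigma_n(T)\to S$ and $(\tilde t_n,\tG_n)$ converges uniformly to a curve $(\tilde t,\tG)\colon[0,S]\to[0,T]\times\RR$. The limit is nondecreasing, $\tilde t$ and $\tilde l^m$ are Lipschitz, $\tilde t(0)=0$, $\tilde t(S)=T$, and $\tG(0)=\Ga_0$. For a.e.\ $\sigma$ and all $m,j$:
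\begin{itemize}
\item[(G1)] $\tilde t'\ge0$, $(\tilde l^m)'\ge0$, and $\tilde t'+\sum_m(\tilde l^m)'=1$;
\item[(G2)] if $\tilde t'>0$ and the $m$-th tip is mobile, then $\G^m\le\kappa^m$;
\item[(G3)] if $(\tilde l^m)'>0$, then $\G^m\ge\kappa^m$, with equality if also $\tilde t'>0$;
\item[(G4)] if the tips $m$ and $j$ are mobile, then $(\tilde l^m)'(\G^j-\kappa^j)^+=(\tilde l^j)'(\G^m-\kappa^m)^+$.
\end{itemize}
Moreover, for every $s\in[0,S]$,
\begin{equation}\label{e.balance}
\F(\tilde t(s);\tG(s))+\sum_m\int_0^s(\G^m-\kappa^m)(\tilde l^m)'\de\sigma=\F(0;\Ga_0)+\int_0^s\mathcal P\,\tilde t'\de\sigma ,
\end{equation}
where the power of the loads, evaluated along the curve, is
\begin{equation}\label{e.power}
\mathcal P=\int_\Om(\C\nabla u:\nabla\dot w-f\cdot\dot w-\dot f\cdot u)\de x-\int_{\partial\Om}(g\cdot\dot w+\dot g\cdot u)\de\Haus .
\end{equation}
\end{theorem}

In the original time variable this reads as follows.

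\begin{corollary}\label{c.bv}
Along a further subsequence, $\Ga_n(t)$ converges for every $t\in[0,T]$ to a nondecreasing $\Ga(t)\in\RR$, with lengths $l^m(t)$. At every continuity point of $l^m$ at which the $m$-th tip is free, or $l^m(t)<l^m(T)$, we have $\G^m\le\kappa(P^m)$. Near every continuity point of $\Ga(\cdot)$ at which $\G^m<\kappa(P^m)$, the function $l^m$ is constant. Finally, $\tG(\sigma)=\Ga(\tilde t(\sigma))$ whenever $\tilde t'(\sigma)>0$.
\end{corollary}

To describe the path we need Eshelby's tensor and the vector $J$-integral,
\begin{equation}\label{e.J}
\T_0(v):=\tfrac12(\C_0\nabla v:\nabla v)I-\nabla v^T\C_0\nabla v,\qquad J(K):=\int_{\partial B_1}\T_0(\phi_K)\,x\de\Haus .
\end{equation}
Its transversal component $\J^m:=J(K^m)\cdot e_2$ is continuous on $\DD\times\RR$. For an isotropic material with plane strain modulus $E'$, write $K=(K_{II},K_I)$. Then one has the classical formulas $\G=(K_I^2+K_{II}^2)/E'$ and $\J=-2K_IK_{II}/E'$, see \cite{HB}.

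\begin{theorem}[Selection of the path]\label{t.path}
In Theorem~\ref{t.main}, let $\omega(r)=r/\eta$ and let $\C$ and $\kappa$ be Lipschitz. Let $\vartheta^m(\sigma)$ be the angle of the tangent at the $m$-th tip of $\tG(\sigma)$. Then
\[
(\vartheta^m)'=\frac{\operatorname{sign}\J^m}{\eta}\,(\tilde l^m)'
\]
for a.e.\ $\sigma$ at which this tip is unobstructed and $\J^m\ne0$.
\end{theorem}

Thus $\J^m=0$ almost everywhere on the part of the path that an unobstructed tip draws with curvature of absolute value less than $1/\eta$. Our last result shows that (H4) is necessary if Theorem~\ref{t.main} is to hold for all admissible classes and all tensors with the given moduli.

\begin{theorem}[Optimality]\label{t.sharp}
Let $\omega$ and $\beta$ be moduli for which \textnormal{(H4)} fails. Then there are an admissible class in $\Om=B_1$, consisting of the truncations of a single crack with one tip, a tensor satisfying \textnormal{(H2)}, a constant datum $d$, and a constant toughness with the following properties.
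\begin{itemize}
\item[(i)] The energy is differentiable with respect to the length, but the energy release rate is not lower semicontinuous at $\Ga_*$.
\item[(ii)] No Lipschitz curve $(\tilde t,\tilde l)$ issuing from $(0,0)$ satisfies \textnormal{(G1)--(G3)}.
\end{itemize}
If the first integral in \textnormal{(H4)} diverges, the tensor can be any constant one. If the second diverges, the crack can be straight.
\end{theorem}

\section{Preliminary results}

\subsection{Dependence of the displacement on the crack}

\begin{lemma}\label{l.cont}
Assume \textnormal{(H2)}. There is $C$ such that
\begin{equation}\label{e.korn}
\|v\|_{H^1(\Om\setminus\Ga)}+\|v\|_{\partial\Om}\le C\|\mathrm Ev\|_\Om\qquad\text{for all }\Ga\in\RR,\ v\in V_\Ga .
\end{equation}
The map $(d,\Ga)\mapsto(u,\nabla u,u|_{\partial\Om})$ is continuous with values in $L^2$. In particular $\En$ is continuous.
\end{lemma}

\begin{proof}
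Let $\Ga_n\to\Ga$, and let $\alpha_n^m$ be the increasing affine map of $[-\rho/4,l^m]$ onto $[-\rho/4,l_n^m]$. For $s\in[-\rho/4,l^m]$ put $X_n(\ga^m(s)):=\ga_n^m(\alpha_n^m(s))-\ga^m(s)$. Put $X_n:=0$ on the rest of $\Ga$ and within distance $\rho/4$ of $\R^2\setminus\Om$. Then $X_n$ and its derivative along the arcs tend to zero uniformly.

By (b), a point of the domain of $X_n$ that is closer than $\rho/2$ to such a $\ga^m(s)$ has the form $\ga^m(s')$ with $|s-s'|\le3\rho$. By (a), $|\ga^m(s)-\ga^m(s')|\ge\frac9{10}|s-s'|$. So the Lipschitz constants of $X_n$ tend to zero, and Kirszbraun's theorem extends $X_n$ to the plane with the same constants. For large $n$, the maps $\Psi_n:=id+X_n$ are bi-Lipschitz, equal the identity near $\partial\Om$, send $\Ga$ onto $\Ga_n$, and tend to $id$ in $W^{1,\infty}$.

In particular, the sets $\Om\setminus\Ga[\hat l]$ are all homeomorphic to $\Om\setminus\Ga_*$, hence connected. A partition of unity splits $v\in H^1(\Om\setminus\Ga)$ into a function of $H^1(\Om\setminus\Ga_*)$ and finitely many functions supported in discs where $\Ga$ is part of a Lipschitz graph. Hence Korn's second inequality, Rellich's theorem, and the trace inequality hold in $\Om\setminus\Ga$. The usual compactness argument then gives \eqref{e.korn} for each fixed $\Ga$. Composing with $\Psi_n$ shows that the constant is locally bounded on $\RR$, hence bounded.

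If also $d_n\to d$, the functions $(u(d_n;\Ga_n)-w_n)\circ\Psi_n$ solve linear problems on $V_\Ga$. Their bilinear forms and right-hand sides converge in norm to those of the problem solved by $u(d;\Ga)-w$, because $F\circ\Psi_n^{\pm1}\to F$ in $L^2$ for each $F\in L^2$. So they converge in $V_\Ga$, and the conclusion follows.
\end{proof}

The proof uses nothing about $\Ga_n$ except the $C^1$ convergence of the arcs. It also allows tensors $\C_n\to\C$ uniformly.

\subsection{The straight crack}\label{s.straight}
Let $\C_0$ be a constant tensor. The facts in this subsection are essentially classical \cite{St,CD}, and we prove them in the form we need. Constants depend only on the ellipticity bounds.

Write $(\C_0\nabla v)e_j=A_{j1}\partial_1v+A_{j2}\partial_2v$. A field $v=e^{ix_1}y(x_2)$ is in equilibrium if and only if $y$ solves a second order system of ordinary differential equations. Its characteristic polynomial is real, of degree four, and has no real roots. So the solutions decaying as $x_2\to+\infty$ form a complex space of dimension two. For a nonzero one,
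\begin{equation}\label{e.imp}
-\overline{y(0)}\cdot\big(iA_{21}y(0)+A_{22}y'(0)\big)=\int_0^\infty\C_0\nabla v:\overline{\nabla v}\de x_2>0 .
\end{equation}
Hence they are determined by $y(0)$, and $y(x_2)=e^{ix_2N}y(0)$ for a complex matrix $N$ with spectrum in the open upper half-plane. This matrix depends continuously on $\C_0$ and satisfies $A_{11}+(A_{12}+A_{21})N+A_{22}N^2=0$. By \eqref{e.imp}, $Z:=-i(A_{21}+A_{22}N)$ is Hermitian and positive definite. Therefore $H:=\re Z^{-1}$ is symmetric and positive definite.

For $F=(F_1,F_2)$ holomorphic off $\Sigma$, with $F(\bar z)=\overline{F(z)}$, define
\[
W:=\sum_{j=1}^2F_j(x_1I+x_2N)Z^{-1}e_j,\qquad\phi[F]:=\im W,\qquad\psi[F]:=\re(ZW).
\]
The equation for $N$ gives $\C_0\nabla\phi[F]=\nabla^\perp\psi[F]$, so $\phi[F]$ is in equilibrium. On the axis $x_2=0$,
\begin{equation}\label{e.traces}
\psi[F]^\pm=\re F^+,\qquad\phi[F]^+-\phi[F]^-=2H\im F^+ .
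\end{equation}
Let $\phi_K,\psi_K$ be the fields given by $F=\sqrt{2z/\pi}\,K$. Then $\psi_K=0$ on $\Sigma$, so $\Sigma$ is traction-free, and on the axis
\[
(\C_0\nabla\phi_K)e_2=\frac K{\sqrt{2\pi x_1}}\quad(x_1>0),\qquad \phi_K^+-\phi_K^-=\sqrt{8|x_1|/\pi}\,HK\quad(x_1<0).
\]
When $x$ turns once around the origin, so does each eigenvalue of $x_1I+x_2N$. Thus \emph{$\phi_K$ and $\psi_K$ continue analytically around the origin and change sign after one turn}. We call such fields \emph{antiperiodic}.

Let $\phi_L^\delta:=\phi_L(\cdot-\delta e_1)$ for $\delta>0$, and let $\chi$ be a cut-off function equal to $1$ near the segment $[0,\delta e_1]$. Integrating by parts in the two half-planes,
\begin{equation}\label{e.closure}
\int\C_0\nabla\phi_K:\nabla(\chi\phi_L^\delta)\de x=-K\cdot HL\,\frac2\pi\int_0^\delta\sqrt{\frac{\delta-x_1}{x_1}}\de x_1=-\delta\,K\cdot HL .
\end{equation}
Whenever $\C_0\nabla\phi=\nabla^\perp\psi$, we have the pointwise identity
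\begin{equation}\label{e.betti}
\phi\cdot(\C_0\nabla v)\nabla\chi-\psi\cdot\nabla v\nabla^\perp\chi=\C_0\nabla v:\nabla(\chi\phi)-\nabla^\perp(\chi\psi):\nabla v .
\end{equation}
We set
\[
\mathcal B_\chi(v,L):=\int\big(\partial_1\phi_L\cdot(\C_0\nabla v)\nabla\chi-\partial_1\psi_L\cdot\nabla v\nabla^\perp\chi\big)\de x .
\]
Integrate \eqref{e.betti} with $v=\phi_K$ and $(\phi,\psi)=(\phi_L^\delta,\psi_L^\delta)$. The last term gives zero, since $\chi\psi_L^\delta\in H^1(\R^2)$ vanishes on $\Sigma$. Using \eqref{e.closure} and differentiating at $\delta=0$, we get
\begin{equation}\label{e.norm}
\mathcal B_\chi(\phi_K,L)=K\cdot HL\qquad\text{if $\chi=1$ near the origin.}
\end{equation}

\begin{lemma}\label{l.straight}
Let $v\in H^1(B_1\setminus\Sigma;\R^2)$ satisfy $\int\C_0\nabla v:\nabla\zeta=0$ for all $\zeta\in H^1(B_1\setminus\Sigma;\R^2)$ vanishing near $\partial B_1$. Then there is $K$ such that
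\[
|K|+r^{-1}\|\nabla(v-\phi_K)\|_{B_r}\le C\|\nabla v\|_{B_1}\qquad\text{for }0<r\le1 .
\]
\end{lemma}

\begin{proof}
We may assume $\|\nabla v\|_{B_1}=1$. Let $\varphi$ be the product of $\frac12H^{-1}(v^+-v^-)$ and a cut-off function on $(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Then $\|\varphi\|_{H^{1/2}(\R)}\le C$ and $\varphi=0$ for $x_1>0$. Set
\[
F(z):=\frac1\pi\int\frac{\varphi(s)}{s-z}\de s ,
\]
so that $\im F^+=\varphi$. For $\im z>0$ we have $F(z)=\frac i\pi\int_0^\infty\hat\varphi(\xi)e^{i\xi z}\de\xi$, and $|e^{isN}|\le Ce^{-cs}$ for $s\ge0$. By Plancherel's theorem, and by the same argument in the lower half-plane, $F'$, $\nabla\phi[F]$, and $\nabla\psi[F]$ have $L^2$ norm at most $C$, and \eqref{e.traces} holds in the sense of traces.

Hence neither $y:=v-\phi[F]$ nor $\psi[F]$ jumps in $B_{1/2}$, and $y$ is a weak solution in the whole of $B_{1/2}$. By the interior analytic estimates for elliptic systems with constant coefficients, $\nabla y$ is bounded by $C$ near $0$. Moreover $x_1\mapsto(\C_0\nabla y)(x_1,0)e_2$ extends to a holomorphic function $\Pi'$ bounded by $C$ in a disc $|z|<c$.

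The traction of $v$ vanishes on $\Sigma$. So we can choose the primitive $\Pi$, real on the real axis, such that $\re(F+\Pi)^\pm=0$ on $(-c,0)$. Then $(F+\Pi)/\sqrt z$ does not jump across $(-c,0)$ and is holomorphic in the punctured disc. Thus $F+\Pi=\sum_{k\in\mathbb Z}c_kz^{k+1/2}$ with $c_k\in\R^2$. The derivatives of these terms are orthogonal on circles, and $\|F'+\Pi'\|_{B_c}\le C$. Therefore $c_k=0$ for $k<0$, and $\sum_{k\ge0}c_kz^k$ is bounded by $C$ for $|z|<c/2$.

Let $K:=\sqrt{\pi/2}\,c_0$. The derivative of $F-c_0\sqrt z$ is $-\Pi'$ plus $\sqrt z$ times a bounded holomorphic function. So $|\nabla(v-\phi_K)|\le C$ in a disc of fixed radius, which proves the claim.
\end{proof}

\section{The energy release rate}\label{s.err}

We work at one tip, in the coordinates described before Theorem~\ref{t.err}. In $B_\rho$ the crack is the set $\{x_1\le0,\ x_2=h(x_1)\}$, where $h(0)=0$ and $|h'|\le1/2$. The displacement $u$ satisfies $\int\C\nabla u:\nabla v=\int f\cdot v$ for all $v\in H^1(B_\rho\setminus\Ga;\R^2)$ vanishing near $\partial B_\rho$. Set
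\[
a(r):=\sup_{[-r,0]}|h'|,\qquad b(r):=\sup_{B_r}|\C-\C_0| .
\]
By (a) and (H2), $a\le4\omega$ and $b\le\beta$. All antiperiodic fields are now cut along $\Ga$. We introduce
\[
Y(r):=r^{-1/2}\|\nabla u\|_{B_r},\qquad D(r):=\min_{K\in\R^2}r^{-1/2}\|\nabla(u-\phi_K)\|_{B_r} .
\]
Fix a smooth function $\chi_1$ equal to $1$ on $B_{1/8}$ and supported in $B_{1/4}$, and let $\chi_r:=\chi_1(\cdot/r)$. The \emph{stress intensity factor at scale $r$} is the vector $K(r)$ defined by
\[
K(r)\cdot HL=\mathcal B_{\chi_r}(u,L)\qquad\text{for all }L\in\R^2 .
\]
A product of two antiperiodic fields does not depend on the cut, so \eqref{e.norm} remains true for the curved crack. Applying it to a minimizer in the definition of $D(r)$, we obtain
\begin{equation}\label{e.near}
r^{-1/2}\|\nabla(u-\phi_{K(r)})\|_{B_r}\le CD(r),\qquad Y(r)\le C\big(|K(r)|+D(r)\big).
\end{equation}

For a Lipschitz function $q$ of $x_1$, vanishing outside an interval $I\subset(-\infty,0]$, define
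\[
\Lambda_q(v):=\int_I q'\cdot(v^++v^-)\de x_1 .
\]
This functional vanishes on constants. \emph{It also vanishes on every $\phi_K$}, by antiperiodicity. The trace and Poincar\'e inequalities on each side of the crack give
\begin{equation}\label{e.Lambda}
|\Lambda_q(v)|\le C|I|\,\|q'\|_\infty\|\nabla v\|_{U_I},\qquad U_I:=\{x_1\in I,\ |x_2-h(x_1)|<|I|\}.
\end{equation}
Let $\psi$ be antiperiodic, let $\chi$ be a cut-off function with $\chi\psi\in H^1(B_\rho\setminus\Ga)$, and let $q=(\chi\psi)^+(x_1,h(x_1))$. An integration by parts gives
\begin{equation}\label{e.parts}
\int\nabla^\perp(\chi\psi):\nabla v\de x=-\Lambda_q(v).
\end{equation}

\begin{lemma}\label{l.step}
Let $r\le\rho$ and $0<\lambda\le1/4$. Then, with $C$ independent of $\lambda$,
\begin{equation}\label{e.decay}
D(\lambda r)\le C\lambda^{1/2}D(r)+C\lambda^{-1/2}\big[(a(r)+b(r))Y(r)+r^{1/2}\|f\|_\Om\big].
\end{equation}
Moreover, setting $\chi:=\chi_r-\chi_{\lambda r}$ and $q:=(\chi\,\partial_1\psi_L)^+(x_1,h(x_1))$,
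\begin{equation}\label{e.ident}
(K(r)-K(\lambda r))\cdot HL=\Lambda_q(u)+\int(\C_0-\C)\nabla u:\nabla(\chi\,\partial_1\phi_L)\de x+\int f\cdot\chi\,\partial_1\phi_L\de x ,
\end{equation}
and consequently
\begin{equation}\label{e.incr}
|K(r)-K(\lambda r)|\le C_\lambda\big[a(r)D(r)+b(r)Y(r)+r^{1/2}\|f\|_\Om\big].
\end{equation}
\end{lemma}

\begin{proof}
Extend $h$ by zero to $x_1>0$ and let $\Psi(x):=(x_1,x_2+h(x_1))$. Then $\Psi(B_{r/2})\subset B_r$ and $B_{\lambda r}\subset\Psi(B_{2\lambda r})$. In $B_{r/2}\setminus\Sigma$ we have
\begin{equation}\label{e.comp}
|\nabla(\phi_K\circ\Psi)-\nabla\phi_K|\le Ca(r)|K||x|^{-1/2},
\end{equation}
where the second field is cut along $\Sigma$. The function $\hat u:=u\circ\Psi$ solves a problem in $B_{r/2}\setminus\Sigma$ whose coefficients differ from $\C_0$ by at most $C(a(r)+b(r))$. Let $v$ be the solution with tensor $\C_0$, no force, traction-free slit, and $v=\hat u$ on $\partial B_{r/2}$. Let $\Delta$ be the square bracket in \eqref{e.decay}. By the Korn and Poincar\'e inequalities in the slit disc,
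\[
\|\nabla(\hat u-v)\|_{B_{r/2}}\le Cr^{1/2}\Delta .
\]
If $K$ attains $D(r)$, then $|K|\le CY(r)$, and \eqref{e.comp} yields $\|\nabla(v-\phi_K)\|_{B_{r/2}}\le Cr^{1/2}(D(r)+\Delta)$. Lemma~\ref{l.straight}, rescaled and applied to $v-\phi_K$, provides $K'$ with
\[
|K'-K|\le C(D(r)+\Delta),\qquad\|\nabla(v-\phi_{K'})\|_{B_{2\lambda r}}\le C\lambda r^{1/2}(D(r)+\Delta).
\]
Since $a(r)|K'|\le C\Delta$, going back to $u$ by \eqref{e.comp} proves \eqref{e.decay}.

Identity \eqref{e.ident} follows from \eqref{e.betti}, \eqref{e.parts}, and the equation for $u$ tested with $\chi\,\partial_1\phi_L$. Since $\partial_1\psi_L$ vanishes on $\Sigma$ and is homogeneous of degree $-1/2$, we have $\|q'\|_\infty\le C_\lambda a(r)r^{-3/2}|L|$. Therefore, by \eqref{e.Lambda},
\[
|\Lambda_q(u)|=|\Lambda_q(u-\phi_K)|\le C_\lambda a(r)D(r)|L| .
\]
The other two terms are estimated by the Cauchy--Schwarz inequality.
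\end{proof}

The essential point in \eqref{e.incr} is that $a(r)$ multiplies $D(r)$ and not $Y(r)$. From now on $\lambda_0\le1/4$ is fixed so that $C\lambda_0^{1/2}\le1/2$ in \eqref{e.decay}.

\begin{proposition}\label{p.sif}
Suppose that $a\le4\omega$ and $b\le\beta$, with moduli satisfying \textnormal{(H4)}. Then there is $K\in\R^2$ such that
\[
|K(r)-K|+r^{-1/2}\|\nabla(u-\phi_K)\|_{B_r}\le\varpi(r)\big(\|\nabla u\|_{B_\rho}+\|f\|_\Om\big),
\]
where $\varpi(0+)=0$ and $\varpi$ depends only on $\omega$, $\beta$, $\rho$, and the ellipticity bounds.
\end{proposition}

\begin{proof}
Let $r_j:=\lambda_0^jr_0$, and let $k_j,D_j,\omega_j,\beta_j$ be the values of $K(\cdot),D,\omega,\beta$ at $r_j$. By (H4),
\[
\Xi_j:=\Big(\sum_{i\ge j}\omega_i^2\Big)^{1/2}+\sum_{i\ge j}(\beta_i+r_i^{1/2})
\]
tends to zero, and $\Xi_0\le1$ is as small as we wish if $r_0$ is small. Fix $n$ and put $Q:=\|f\|_\Om+\max_{j\le n}(|k_j|+D_j)$. For $j<n$, Lemma~\ref{l.step} and \eqref{e.near} give
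\begin{align}
D_{j+1}&\le\tfrac12D_j+C(\omega_j+\beta_j+r_j^{1/2})Q,\label{e.rec}\\
|k_{j+1}-k_j|&\le C\omega_jD_j+C(\beta_j+r_j^{1/2})Q.\notag
\end{align}
The first inequality yields $(\sum_{i=j}^nD_i^2)^{1/2}\le2D_j+C\Xi_jQ$. Then the second and the Cauchy--Schwarz inequality yield
\begin{equation}\label{e.cauchy}
\sum_{i=j}^{n-1}|k_{i+1}-k_i|\le C\Xi_jQ .
\end{equation}
So $Q\le\|f\|_\Om+|k_0|+2D_0+C\Xi_0Q$. Fix $r_0$ with $C\Xi_0\le1/2$. Then $Q\le C(\|\nabla u\|_{B_\rho}+\|f\|_\Om)$, independently of $n$. By \eqref{e.cauchy} and \eqref{e.rec}, $k_j$ converges to some $K$ and $D_j\to0$, at rates depending only on the stated quantities. The estimate for $\nabla(u-\phi_K)$ follows from \eqref{e.near}, first at the radii $r_j$ and then at all radii. It implies the estimate for $K(r)-K$, by \eqref{e.norm}.
\end{proof}

\begin{proposition}\label{p.irwin}
Assume \textnormal{(H2)}, and suppose that $\|\nabla(u-\phi_K)\|_{B_r}=o(r^{1/2})$ at a tip of $\Ga\in\RR$. Then the limit in \eqref{e.irwin} exists along every $C^1$ continuation and equals $\frac12K\cdot HK$.
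\end{proposition}

\begin{proof}
The functional
\[
\mathcal L(v):=\int_\Om(\C\nabla u:\nabla v-f\cdot v)\de x-\int_{\partial\Om}g\cdot v\de\Haus
\]
vanishes on $V_\Ga$. The difference $\zeta:=u(d;\Ga_\delta)-u$ satisfies $\int\C\nabla\zeta:\nabla v=-\mathcal L(v)$ for $v\in V_{\Ga_\delta}$, and
\[
\En(d;\Ga)-\En(d;\Ga_\delta)=\tfrac12\int\C\nabla\zeta:\nabla\zeta\de x=-\tfrac12\mathcal L(\zeta).
\]
Let $\chi$ be equal to $1$ on $B_2$ and supported in $B_3$. For $v\in V_{\Ga_\delta}$ and $c\in\R^2$, the function $v-\chi(\cdot/\delta)(v-c)$ belongs to $V_\Ga$. So $\mathcal L(v)=\mathcal L(\chi(\cdot/\delta)(v-c))$. Poincar\'e's inequality at scale $\delta$ gives $|\mathcal L(v)|\le C\delta^{1/2}\|\nabla v\|_\Om$. Since \eqref{e.korn} holds uniformly for $\Ga_\delta$ with $\delta$ small, we get $\|\nabla\zeta\|_\Om\le C\delta^{1/2}$.

Consider the functions $\delta^{-1/2}(\zeta(\delta\,\cdot)-c_\delta)$, with $c_\delta$ the mean of $\zeta$ on $B_{3\delta}$. The rescaled cracks are graphs converging locally in $C^1$ to $\Sigma_1:=\Sigma+e_1$. We straighten them by maps tending to the identity locally in $W^{1,\infty}$. Along a subsequence, the resulting functions converge weakly in $H^1(B_R\setminus\Sigma_1)$, for every $R$, to some $\zeta_0$ with $\nabla\zeta_0\in L^2(\R^2)$. The rescaled gradients of $u$ converge to $\nabla\phi_K$ strongly in $L^2_{\rm loc}$.

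Passing to the limit in the equation for $u+\zeta$, we see that $\phi_K+\zeta_0$ is a traction-free solution with tensor $\C_0$ in $\R^2\setminus\Sigma_1$. So is $y:=\phi_K+\zeta_0-\phi_K^1$, where $\phi^1_K=\phi_K(\cdot-e_1)$. Moreover $\nabla y\in L^2(\R^2)$, because $\nabla(\phi_K-\phi_K^1)$ decays like $|x|^{-3/2}$. Lemma~\ref{l.straight} gives $\|\nabla y\|_{B_r(e_1)}\le C(r/R)^{1/2}\|\nabla y\|_{B_R(e_1)}$ for $r<R$, so $y$ is constant. The force contributes $O(\delta^{3/2})$ to $\mathcal L(\zeta)$. Hence
\[
-\frac{\mathcal L(\zeta)}{2\delta}\to-\frac12\int\C_0\nabla\phi_K:\nabla(\chi\zeta_0)\de x=-\frac12\int\C_0\nabla\phi_K:\nabla(\chi\phi_K^1)\de x=\frac12K\cdot HK
\]
by \eqref{e.closure}. The limit does not depend on the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.err}]
Proposition~\ref{p.sif} and the bound $\|\nabla u\|_\Om\le C\|d\|_\DD$ give \eqref{e.asym}. Proposition~\ref{p.irwin} gives \eqref{e.irwin}. For fixed $r$, the vector $K(r)$ is continuous in $(d,\Ga)$. Indeed, along a convergent sequence $\nabla u$ converges in $L^2$ by Lemma~\ref{l.cont}, while the weights in $\mathcal B_{\chi_r}$ converge boundedly almost everywhere. As $r\to0$, $K(r)$ tends to $K^m$ uniformly for bounded $d$. So $K^m$ is continuous.
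\end{proof}

\begin{remark}\label{r.chain}
For fixed $\Ga\in\RR$, the function $(d,\hat l)\mapsto\En(d;\Ga[\hat l])$ is of class $C^1$. Indeed, it is continuous and has the continuous right derivatives $-\G^m$ with respect to $\hat l^m$. It is quadratic in $d$, and its differential in the direction $\dot d$ is \eqref{e.power}, which is continuous by Lemma~\ref{l.cont}.
\end{remark}

\section{Vanishing viscosity evolutions}

With Theorem~\ref{t.err} at hand, the passage to the limit follows the lines of \cite{EM,MRS,LT2,ALL}. The function $\A^m(t;\Ga):=(\G^m(d(t);\Ga)-\kappa(P^m))^+$ is continuous on the compact set $[0,T]\times\RR$.

\begin{lemma}\label{l.discrete}
For all $n$, $i\ge1$, and $m$,
\[
\eps_n\frac{l^m_{n,i}-l^m_{n,i-1}}{t_{n,i}-t_{n,i-1}}\le\A^m(t_{n,i};\Ga_{n,i}).
\]
Equality holds if $\Ga_{n,i}$ has a strict prolongation in $\RR$ at the $m$-th tip.
\end{lemma}

\begin{proof}
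Call $v$ the left-hand side. If $v>0$, we can shorten the $m$-th arc in \eqref{e.scheme}, and Remark~\ref{r.chain} gives $v\le\G^m-\kappa(P^m)$. If a prolongation exists, its truncations are competitors, and we get $v\ge\G^m-\kappa(P^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
The functions $\tilde t_n$ and $\tilde l_n^m$ are nondecreasing, their derivatives add up to $1$ on $(0,\sigma_n(T))$, and $\sigma_n(T)$ is bounded. Along a subsequence, $\sigma_n(T)\to S$, $\Ga_n(T)\to\Ga_\infty$, and $(\tilde t_n,\tilde l_n)\to(\tilde t,\tilde l)$ uniformly and weakly$^*$ in $W^{1,\infty}$. Then $\tG_n\to\tG:=\Ga_\infty[\tilde l]$ uniformly. The endpoint conditions and (G1) follow.

By Lemma~\ref{l.discrete}, each step has length at most $\tau_n+C\tau_n/\eps_n\to0$ in the variable $\sigma$. Let $\A_n^m(\sigma)$ be the value of $\A^m$ at the end of the step containing $\sigma$. Then $\A^m_n\to(\G^m-\kappa^m)^+$ uniformly, and
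\begin{equation}\label{e.disc}
\eps_n(\tilde l_n^m)'\le\A_n^m\,\tilde t_n' .
\end{equation}
Suppose that the $m$-th tip is mobile at $\sigma_0$. Then, for large $n$, equality holds in \eqref{e.disc} in a fixed neighbourhood of $\sigma_0$. Indeed, the required prolongations exist either because the tip is free or as truncations of $\Ga_n(T)$.

Letting $n\to\infty$ in this equality gives $(\G^m-\kappa^m)^+\tilde t'=0$, which is (G2). If two tips are mobile, the equalities give $(\tilde l^m_n)'\A_n^j=(\tilde l^j_n)'\A_n^m$, and (G4) follows. If $\G^m(\sigma_0)<\kappa^m(\sigma_0)$, then $\A_n^m=0$ in a fixed neighbourhood of $\sigma_0$ for large $n$. By \eqref{e.disc},
\begin{equation}\label{e.const}
\tilde l^m\text{ is constant near every point at which }\G^m<\kappa^m .
\end{equation}
This proves the inequality in (G3). The equality follows from (G2), since a tip is mobile at a.e.\ point where $(\tilde l^m)'>0$. Finally, \eqref{e.balance} is the chain rule for the $C^1$ function of Remark~\ref{r.chain} along the absolutely continuous curve $(d\circ\tilde t,\tilde l)$.
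\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.bv}]
By Helly's theorem, we may assume that $\sigma_n(t)\to\sigma(t)$ for all $t$. Then $\tilde t(\sigma(t))=t$ and $\Ga_n(t)\to\Ga(t):=\tG(\sigma(t))$. If $\tilde t'(\sigma_0)>0$, then $\sigma_0$ is the only point at which $\tilde t$ takes the value $\tilde t(\sigma_0)$. This gives the last assertion.

Suppose that the $m$-th tip is mobile and $\G^m>\kappa^m$ at $\sigma(t)$. The same is true in a neighbourhood of $\sigma(t)$, where $\tilde t$ is then constant by (G2). At a.e.\ point of this neighbourhood some $(\tilde l^j)'$ is positive by (G1), and (G4) forces $(\tilde l^m)'>0$. Thus $l^m$ jumps at $t$, which proves the assertion on stability.

The function $\sigma(t)=t+\sum_m(l^m(t)-l^m(0))$ is continuous wherever $\Ga(\cdot)$ is. So the remaining assertion follows from \eqref{e.const}.
\end{proof}

\begin{remark}
If $\eps_n=\eps$ is fixed and $\tau_n\to0$, the same proof gives Lipschitz evolutions with $\eps\dot l^m=(\G^m-\kappa(P^m))^+$ at mobile tips, and the convergence is uniform in time. By a diagonal argument, the iterated limits considered in \cite{ALL}, first in the time step and then in the viscosity, are among the limits described by Theorem~\ref{t.main} and Corollary~\ref{c.bv}.
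\end{remark}

\section{Selection of the path}

In this section $\omega(r)=r/\eta$, and $\C$ and $\kappa$ are Lipschitz. The tensor $\T_0(\phi_K)$ in \eqref{e.J} is quadratic in an antiperiodic field. So it does not depend on the cut and is smooth in $\R^2\setminus\{0\}$. It is divergence-free there and homogeneous of degree $-1$. Hence
\begin{equation}\label{e.delta}
\int\T_0(\phi_K):\nabla X\de x=-J(K)\cdot X(0)
\end{equation}
for every Lipschitz field $X$ with compact support.

\begin{lemma}\label{l.turn}
Let $\Ga,\hat\Ga\in\RR$ have the same lengths and differ only in the last portion, of length $\delta$, of the $m$-th arc. Then, uniformly in $t$, $\Ga$, and $\hat\Ga$,
\[
\F(t;\hat\Ga)\le\F(t;\Ga)-\J^m(d(t);\Ga)\int_{l^m-\delta}^{l^m}(\hat\theta^m-\theta^m)\de s+o(\delta^2).
\]
\end{lemma}

\begin{proof}
We use the coordinates of the $m$-th tip of $\Ga$ and drop the index $m$. Put $X(\ga(s)):=\hat\ga(s)-\ga(s)$ on the modified portion, and $X:=0$ on the rest of $\Ga$ and outside $B_{2\delta}$. Since $|\hat\theta-\theta|\le2\delta/\eta$, the field $X$ extends to the plane with $|\nabla X|\le C\delta$ and $|X|\le C\delta^2$. Moreover,
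\[
X(0)=e_2\int_{l-\delta}^l(\hat\theta-\theta)\de s+O(\delta^3).
\]
The map $\Psi:=id+X$ sends $\Ga$ onto $\hat\Ga$, so $u\circ\Psi^{-1}$ is a competitor for $\En(d(t);\hat\Ga)$.

By \eqref{e.asym}, $\|\nabla u\|^2_{B_r}\le Cr$. Changing variables and expanding, we find that the stored energy of the competitor exceeds that of $u$ by
\[
\int\T_0(u):\nabla X\de x+O(\delta^2)\|\nabla u\|_{B_{2\delta}}^2=\int\T_0(\phi_K):\nabla X\de x+o(\delta^2).
\]
Here we used \eqref{e.asym} again. By \eqref{e.delta}, this is the required main term. The surface energies differ by $O(\delta^3)$, and the work of $g$ is unchanged.

It remains to estimate the work of $f$. On the points of $B_{2\delta}$ farther than $\|X\|_\infty$ from $\Ga$, we integrate $\nabla u$ along the segments $[x,\Psi(x)]$. Their contribution to $\int|u\circ\Psi-u|^2$ is at most $C\delta^4\|\nabla u\|_{B_{2\delta}}^2\le C\delta^5$. For the other points, both $x$ and $\Psi(x)$ lie in a strip of width $C\delta^2$ and length $C\delta$ around the graph of $h$. By the trace and Poincar\'e inequalities, for a suitable constant vector $\bar u$ the integral of $|u-\bar u|^2$ over this strip is at most $C\delta^3\|\nabla u\|^2_{B_{C\delta}}\le C\delta^4$. Thus the work of $f$ changes by at most $C\delta^2\|f(t)\|_{B_{2\delta}}$. This is $o(\delta^2)$ uniformly, because $f([0,T])$ is compact in $L^2$.
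\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.path}]
Let the $m$-th tip be unobstructed at $\sigma_0$, with $\J^m(\sigma_0)>0$. The case of the opposite sign is symmetric. There are a neighbourhood $I$ of $\sigma_0$ and $c>0$ such that, for large $n$, we have $\J^m\ge c$ at the end of each step meeting $I$.

Consider such a step, in which the $m$-th arc grows from $s_0$ to $s_0+\delta$, with angle $\theta$. Replace the new portion by the circular arc with angle $\hat\theta(s):=\theta(s_0)+(s-s_0)/\eta$. If $I$ is small and $n$ is large, the resulting crack belongs to $\RR$, because the tip is unobstructed. It is a competitor in \eqref{e.scheme} with the same viscous term. Minimality and Lemma~\ref{l.turn} give
\[
\int_{s_0}^{s_0+\delta}(\hat\theta-\theta)\de s\le o(\delta^2).
\]
The integrand is nonnegative, vanishes at $s_0$, and is $(2/\eta)$-Lipschitz. So the integral is at least $\frac\eta4(\hat\theta-\theta)^2(s_0+\delta)$. Therefore
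\[
\theta(s_0+\delta)-\theta(s_0)=\delta/\eta+o(\delta),
\]
uniformly over the steps. Summing over the steps and letting $n\to\infty$, we find that $\vartheta^m-\tilde l^m/\eta$ is constant on $I$.
\end{proof}

\section{Optimality of the assumptions}

We now prove Theorem~\ref{t.sharp}. The idea is to place along the path a sequence of screens, accumulating at the initial tip, each of which lowers the energy release rate by a fixed amount.

\subsection*{The construction}
Fix any constant tensor $\C_0$ and a vector $K_*$ with $HK_*\cdot e_1\ne0$, and set $G_*:=\frac12K_*\cdot HK_*$. Take
\[
\Om=B_1,\quad\partial_D\Om=\partial\Om,\quad\Ga_*=[-1,0]\times\{0\},\quad d=(\phi_{K_*},0,0).
\]
Let $s_n:=4^{-n}$, $P_n:=(s_n,0)$, and $r_j:=R^{-j}$. The parameters $\mu$, $R$, $\Theta$, $n_0$ below are chosen in this order, and $o(1)$ refers to $n_0\to\infty$, uniformly in $n\ge n_0$.

In each of the two cases we define amplitudes $a_j\searrow0$ with $\sum_ja_j^\nu=\infty$, where $\nu=2$ in Case~1 and $\nu=1$ in Case~2. For $n\ge n_0$ we then choose a block $I_n$ of consecutive integers, with first element $j_n$, such that
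\[
r_{j_n}\le s_n/8,\qquad a_{j_n}\le s_n,\qquad\Theta\le\sum_{j\in I_n}a_j^\nu\le2\Theta .
\]

\emph{Case 1: the first integral in \textnormal{(H4)} diverges.} Let $\C=\C_0$, $\mu\le1/8$, $R\ge64$, $\xi_j:=2r_{j+1}$, and $a_j:=c_0\,\omega(\mu\xi_j)$. Fix $h_0\in C_c^\infty(-1,1)$, not identically zero. The path is the graph over $[0,1/2]$ of
\[
h(x_1):=\sum_{n\ge n_0}\sum_{j\in I_n}a_j\mu\xi_j\,h_0\Big(\frac{x_1-s_n+\xi_j}{\mu\xi_j}\Big).
\]

\emph{Case 2: the second integral diverges.} Let the path be the segment $[0,1/2]\times\{0\}$, and let $R:=1/\lambda_0$ and $a_j:=c_0\,\beta(r_j)$. The energy density of $\phi_{K_*}$ is smooth off the origin, homogeneous of degree $-1$, and not identically zero. So its derivative in $x_1$ does not vanish identically. Hence there is $b_0\in C_c^\infty(\{\lambda_0/4<|x|<1/8\})$ with
\begin{equation}\label{e.b0}
\int b_0\,\C_0\nabla\phi_{K_*}:\nabla\partial_1\phi_{K_*}\de x<0 .
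\end{equation}
We set
\[
\C(x):=\Big(1+\sum_{n\ge n_0}\sum_{j\in I_n}a_jb_0\Big(\frac{x-P_n}{r_j}\Big)\Big)\C_0 .
\]

In both sums the terms have disjoint supports. By concavity, $\omega(r)\min\{1,s/r\}\le\omega(s)$, and likewise for $\beta$. So (a) and (H2) hold if $c_0$ is small. With $\rho$ small, the truncations of the path form an admissible class, and the tip of $\Ga_*$ is free.

We call the terms with index $n$ the \emph{$n$-th screen}. It lies in $B_{r_{j_n}/8}(P_n)$, and $|h'(x_1)|+|\C(x)-\C_0|\le C\min\{|x|,s_{n_0}\}$ at the points of the screens. At the initial tip we thus have $a=0$ and $b(r)\le Cr$. Near every other point of the path, the path and the tensor are smooth. So Propositions~\ref{p.sif} and~\ref{p.irwin} apply at every tip, and locally uniformly for $l>0$. As in the proof of Theorem~\ref{t.err}, the energy is differentiable and $\G$ is continuous for $l>0$.

Let $\Ga^n$ be the crack with tip $P_n$. We shall find $c_*>0$, independent of $n_0$, such that
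\begin{equation}\label{e.claim}
\G(\Ga_*)=G_*+o(1),\qquad\G(\Ga^n)\le G_*-c_*+o(1).
\end{equation}
We use the notation of Section~\ref{s.err} at the tip $P_n$ of $\Ga^n$, with $k_j:=K(r_j)$ and $D_j:=D(r_j)$.

\subsection*{Step 1: the scales above the screen}
We claim that
\begin{equation}\label{e.enter}
k_{j_n}=K_*+o(1),\qquad D_{j_n}=o(1).
\end{equation}
By the proof of Lemma~\ref{l.cont}, $\nabla u(d;\Ga^n)\to\nabla\phi_{K_*}$ in $L^2$. So $K(r)=K_*+o(1)$ and $D(r)=o(1)$ for $r\in[\lambda_0/2,1/2]$. We descend from such a radius to $r_{j_n}$ by steps of ratio $\lambda_0$, and call $\bar k$ the maximum of $|K(r)|$ along the way. Since $a+b=o(1)$, \eqref{e.decay} and \eqref{e.near} give $D=o(1)(1+\bar k)$ at all these radii.

In \eqref{e.ident} only the screens meeting the support of $\chi$ contribute, and the $n$-th is not among them. In Case~1, the other screens of $\Ga^n$ are at distance between $s_n/2$ and $2s_n$ from $P_n$. They affect a bounded number of steps, each by $o(1)(1+\bar k)$. In Case~2, the step at radius $r$ contributes at most $C\min\{r,s_{n_0}\}(1+\bar k)$. In both cases $K(r)$ changes in total by $o(1)(1+\bar k)$, and \eqref{e.enter} follows.

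The same argument at the tip of $\Ga_*$, continued down to $r=0$, proves the first half of \eqref{e.claim}.

\subsection*{Step 2: crossing the screen in Case 1}
Fix $j\in I_n$, and write $k=k_j$ and $a=a_j$. Put the origin at $P_n$, and divide lengths by $\xi_j$ and displacements by $\xi_j^{1/2}$. This preserves stress intensity factors and the quantity $D$. Now $r_j=R/2$, $r_{j+1}=1/2$, and the $j$-th bump is $h=a\mu h_0((x_1+1)/\mu)$. The only other bumps in $B_{R/2}$ are those with index $i>j$, and they lie in $B_{2/R}$. In this step the constants do not depend on $\mu$, $R$, $\Theta$, or $n_0$.

The stress of $\phi_k$ is symmetric and $\Sigma$ is traction-free. So on $\Sigma$
\[
\partial_2\psi_k^+=-(\C_0\nabla\phi_k)^+e_1=p(k)|x_1|^{-1/2}e_1
\]
for a linear function $p$. If $p(K_*)$ were zero, the strain of $\phi_{K_*}$ would vanish on both lips. The first component of the jump of $\phi_{K_*}$ would then be constant, contradicting $HK_*\cdot e_1\ne0$. Fix a bounded neighbourhood $\mathcal U$ of $K_*$ on which $|p|\ge|p(K_*)|/2$.

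Let $q$ and $q_L$ be the upper traces of $\psi_k$ and $\partial_1\psi_L$ on the $j$-th bump, as functions of $x_1$ extended by zero. Taylor expansion at $(-1,0)$ gives
\[
q'=p(k)h'e_1+O(a\mu|k|),\qquad q_L'=\tfrac12p(L)h'e_1+O(a\mu|L|).
\]
By \eqref{e.Lambda}, the functionals $\Lambda_q$, $\Lambda_{q_L}$, and $\Lambda_{q_k}-\frac12\Lambda_q$ are bounded by $\|\nabla v\|_{B_2}$ times $Ca\mu|k|$, $Ca\mu|L|$, and $Ca\mu^2|k|$, respectively.

Let $\zeta\in H^1(B_{R/2}\setminus\Ga^n;\R^2)$ vanish on $\partial B_{R/2}$ and solve
\[
\int\C_0\nabla\zeta:\nabla v\de x=\Lambda_q(v)
\]
for all $v$ in the same space. Korn's inequality holds in this space with a uniform constant, by scaling and because the slope is small. So $\|\nabla\zeta\|_{B_{R/2}}\le Ca\mu|k|$. Test the equation with $v=\mu h_0'((x_1+1)/\mu)\chi_0(x_2/\mu)e_1$, where $\chi_0\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Then
\[
\|\nabla v\|_{B_2}\le C\mu,\qquad\Lambda_q(v)=2p(k)a\mu^2\int(h_0')^2+O(a\mu^3|k|),
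\]
while $\Lambda_q(v)^2\le C\Lambda_q(\zeta)\|\nabla v\|_{B_2}^2$ by the Cauchy--Schwarz inequality. For $k\in\mathcal U$ and $\mu$ small it follows that $\Lambda_q(\zeta)\ge ca^2\mu^2$, and then
\begin{equation}\label{e.pos}
\Lambda_{q_k}(\zeta)\ge\tfrac12\Lambda_q(\zeta)-Ca^2\mu^3\ge ca^2\mu^2 .
\end{equation}
This fixes $\mu$.

Define $\zeta'$ like $\zeta$, using the traces of $\psi_k$ on all the bumps with index $i>j$. By scaling, and since $a_i\le a$, we have $\|\nabla\zeta'\|_{B_{R/2}}\le CR^{-1/2}a|k|$. By \eqref{e.parts}, $y:=u-\phi_k-\zeta-\zeta'$ is a traction-free solution in $B_{R/2}\setminus\Ga^n$. By \eqref{e.near},
\[
R^{-1/2}\|\nabla y\|_{B_{R/2}}\le C(D_j+a|k|).
\]
Apply \eqref{e.decay} to $y$ with $r=R/2$ and $\lambda=4/R$. For $n_0$ large we have $a\le1/R$, and we obtain $K'$ such that
\[
u=\phi_{K'}+\zeta+z,\qquad\|\nabla z\|_{B_2}\le CR^{-1/2}(D_j+a|k|).
\]
Finally, \eqref{e.ident} with $\lambda=1/R$ reads
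\[
(k_j-k_{j+1})\cdot HL=\Lambda_{q_L}(u)=\Lambda_{q_L}(\zeta+z).
\]
Together with \eqref{e.pos}, these facts give
\begin{align*}
D_{j+1}&\le CR^{-1/2}D_j+Ca_j|k_j|,\\
|k_j-k_{j+1}|&\le Ca_j(D_j+a_j|k_j|),\\
(k_j-k_{j+1})\cdot Hk_j&\ge c\mu^2a_j^2-CR^{-1/2}a_j(D_j+a_j)\qquad\text{if }k_j\in\mathcal U .
\end{align*}

Let $CR^{-1/2}\le1/2$ and $\bar k:=\max_{j\in I_n}|k_j|$. By \eqref{e.enter} and the first inequality, $(\sum_{I_n}D_j^2)^{1/2}\le C\Theta^{1/2}\bar k+o(1)$. By the second, $\sum_{I_n}|k_j-k_{j+1}|\le C\Theta\bar k+o(1)$. If $\Theta$ is small, all the $k_j$ therefore lie in $\mathcal U$. The third inequality then gives $\sum_{I_n}(k_j-k_{j+1})\cdot Hk_j\ge(c\mu^2-CR^{-1/2})\Theta-o(1)$. Fixing $R$ large, we find $c_1>0$, independent of $\Theta$, such that
\begin{equation}\label{e.sums}
\sum_{j\in I_n}|k_j-k_{j+1}|\le C\Theta+o(1),\qquad\sum_{j\in I_n}(k_j-k_{j+1})\cdot Hk_j\ge c_1\Theta-o(1).
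\end{equation}

\subsection*{Step 3: crossing the screen in Case 2}
Put the origin at $P_n$. The function $\chi_{r_j}-\chi_{r_{j+1}}$ equals $1$ on the support of the $j$-th term of the screen and vanishes on the supports of all the other terms. By \eqref{e.ident}, \eqref{e.near}, and scaling,
\[
(k_j-k_{j+1})\cdot HL=-a_j\int b_0\,\C_0\nabla\phi_{k_j}:\nabla\partial_1\phi_L\de x+O(a_jD_j|L|).
\]
By \eqref{e.decay} and \eqref{e.enter}, $D_j=o(1)(1+\max_{I_n}|k_i|)$. Hence, for small $\Theta$, all the $k_j$ stay within $C\Theta+o(1)$ of $K_*$. Now \eqref{e.b0} gives \eqref{e.sums} in this case too.

\subsection*{Conclusion}
Below the last scale of the screen, the crack is straight and $\C=\C_0$. So $K(r)$ is constant there by \eqref{e.ident}, and it equals the stress intensity factor of $\Ga^n$. We have
\[
\tfrac12k_{j+1}\cdot Hk_{j+1}\le\tfrac12k_j\cdot Hk_j-(k_j-k_{j+1})\cdot Hk_j+C|k_j-k_{j+1}|^2 .
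\]
Summing over $I_n$ and using \eqref{e.enter} and \eqref{e.sums},
\[
\G(\Ga^n)\le G_*-c_1\Theta+C\Theta^2+o(1).
\]
For $\Theta$ small this proves \eqref{e.claim}. Take $\kappa:=G_*-c_*/2$, which is positive since $\G\ge0$, and fix $n_0$ large. Then $\G(\Ga_*)>\kappa>\G(\Ga^n)$ for all $n\ge n_0$, while $\Ga^n\to\Ga_*$. This proves (i).

Since $\G$ is continuous for $l>0$, we have $\G<\kappa$ on an open interval around the length of each $\Ga^n$. By (G3), a Lipschitz function $\tilde l$ cannot cross such an interval. These intervals accumulate at $0$, so a curve satisfying (G1)--(G3) must have $\tilde l\equiv0$. Then $\tilde t'=1$ by (G1). This contradicts (G2), because the tip of $\Ga_*$ is free and $\G(\Ga_*)>\kappa$. Hence (ii) holds, and Theorem~\ref{t.sharp} is proven. \qed

\end{document}
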